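\documentclass[prd,aps,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cE}{{\cal E}}
\newcommand{\nn}{\nonumber}

\begin{document}
\title{A note on fivebrane channels of brane/flux annihilation and the lifetime of anti-D3 branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $p$ anti-D3 branes in the full Klebanov-Strassler throat with $M$ units of R-R flux. They are allowed to expand into any collection of D5-branes, NS5-branes and bound states of the two, with arbitrary shape, position and Abelian world-volume flux. For the leading-order probe action we prove one inequality that covers all these configurations. It shows that D5-branes always raise the energy, so the D5-brane vacuum proposed by Wang and Xiao and its nucleation rate $\exp\{-Mp^2\}$ are absent. It also shows that the round NS5-brane of Kachru, Pearson and Verlinde is the unique lowest state on the metastable side of their barrier, and that no fivebrane process has a lower barrier. We then bound the tunnelling exponent from below in all these channels at once, assuming neither a thin wall nor any symmetry. The bound scales as $g_sM^6/p^3$ and becomes exact as $p/M\to0$.
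\end{abstract}
\maketitle

\section{Introduction}

The KKLT proposal for de Sitter (dS) vacua \cite{KKLT} takes its positive energy from anti-D3 branes at the bottom of a Klebanov-Strassler (KS) throat \cite{KS,GKP}. The branes can expand into fivebranes by the Myers effect \cite{Myers} and then annihilate against the flux. To know how much energy they supply, and for how long, one has to control every way in which they can expand.

Kachru, Pearson and Verlinde (KPV) \cite{KPV} treated one way, a round NS5-brane inside the $S^3$ at the tip. It is metastable for $p/M<0.08$, and its thin-wall decay exponent is proportional to $g_sM^6/p^3$ \cite{KPV,FL}. Wang and Xiao \cite{WX} proposed a second way. From a truncated matrix potential they concluded that for $g_s\sim p/M$ the branes tunnel into a D5-brane on the $S^2$ transverse to the tip, with an exponent of order $Mp^2$. This D5-brane would either be stable or annihilate one unit of R-R flux.

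Later work has dealt with particular families of configurations. Bena, Gra\~na, Kuperstein and Massai \cite{BGKM1} found no minimum for a round D5-brane near smeared, backreacted antibranes. They also studied $SO(3)$-invariant shells carrying both fivebrane charges \cite{BGKM2}, the oblique channels of \cite{PS}, whose role was left open in \cite{CDVV}. The general mechanism of R-R flux decay is described in \cite{GTV}. Nguyen \cite{Nguyen} found the KPV state stable under linear long-wavelength perturbations that do not split the brane, but its classical stability is not regarded as settled \cite{NN}. These results do not exclude a large deformation with lower energy, a lower barrier or a faster decay.

The aim of this note is to exclude all three in the probe approximation. We project an arbitrary fivebrane configuration onto the tip and assign to it an angle $\psi$, defined by the volume that its NS5 charge has swept. We then prove that its energy is at least the KPV potential at that angle, together with a version of this statement that includes four-dimensional gradients. There are three consequences.

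1) D5-branes of any shape raise the energy, for all $p$, $M$ and $g_s$. This corrects the main conclusion of \cite{WX}.

2) The KPV state is stable against finite deformations, including motion off the tip, splitting, emission of threebranes and acquisition of D5 dipole charge. Its barrier is exactly the lowest one.

3) Every fivebrane tunnelling path in the throat has an exponent at least as large as the explicit quantity (\ref{bounce}). A particular bounce gives an upper limit on the lifetime, whereas this gives a lower limit.

The method is related to calibration bounds for supersymmetric branes \cite{MS} and to the use of isoperimetric inequalities for holographic probes \cite{FR}. The tunnelling bound is modelled on Brown's lemma for a canonical scalar field \cite{Brown}. The new ingredient is a pointwise inequality between the KS two-form potentials and the warp factor.

Section II derives that inequality. In section III we obtain the bound on the action and apply it to static configurations, and we treat the non-Abelian regime separately. Section IV is devoted to tunnelling. Section V discusses dS vacua and the limits of the result.

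\section{Flux and warping in the Klebanov-Strassler geometry}

We take the KS solution from \cite{KS,HKO}, with the usual one-forms $g^1,\dots,g^5$ on $T^{1,1}$, and measure lengths in units of the radius $R$ of the tip. Define
\begin{equation}
\ell=\tau\coth\tau-1,\qquad \rho^3=3\int_0^\tau\sinh^2\tau'\,d\tau',\qquad k=\frac{\rho}{\sinh\tau},
\end{equation}
so that $\ell'=2\rho^3/(3\sinh^2\tau)$ and $\rho'/\rho=2/(3\ell')$. The metric is
\begin{eqnarray}
&&ds^2=R^2\Big[h^{-1/2}dx_\mu dx^\mu+h^{1/2}\sum_{a=1}^6(e^a)^2\Big],\qquad R^2=b\,g_sM\alpha',\nn\\
&&e^{1,2}=\sqrt{\tfrac k2}\,\sinh\tfrac\tau2\;g^{1,2},\quad
e^{3,4}=\sqrt{\tfrac k2}\,\cosh\tfrac\tau2\;g^{3,4},\quad
e^5=\frac{g^5}{2k},\quad e^6=\frac{d\tau}{2k},\nn\\
&&h=1-\delta,\qquad \delta(0)=0,\qquad \delta'=\frac{2\ell\ell'}{b^2\rho^2}.
\label{metric}
\end{eqnarray}
The constant $b\simeq0.93266$, called $b_0^2$ in \cite{KPV}, is fixed by $h(\infty)=0$. Internal lengths and areas will always refer to the unwarped frame $e^a$.

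Let $\Pi$ be the projection onto the tip, which sends $\tau\to0$ at fixed angles. The unit metric of $S^3$ pulls back to $\frac14(g^5)^2+\frac12(g^3)^2+\frac12(g^4)^2$, and its volume form $\omega_3$ to $\frac14g^3\wedge g^4\wedge g^5$. With $e^{ab}=e^a\wedge e^b$ the fluxes are
\begin{eqnarray}
H_{(3)}=R^2\,d\big[u\,(e^{12}+e^{34})\big],&\quad& u=\frac{\ell}{b\rho},\nn\\
g_sF_{(3)}=R^2\Big\{\frac2b\,\Pi^*\omega_3+d\big[v\,(e^{13}+e^{24})\big]\Big\},&\quad& v=\frac{1-\tau/\sinh\tau}{b\rho}.
\label{flux}
\end{eqnarray}
Both two-forms in square brackets are globally defined and vanish at the tip.

We need three properties of this background. The first is that \emph{$\Pi$ does not increase lengths}. From $\tau^2\le\sinh^2\tau\le\sinh^2\tau\cosh\tau$ we get $\tau\le\rho\le\sinh\tau$. Hence
\begin{equation}
k\le1,\qquad k\cosh^2\frac\tau2=\frac{\rho}{2\tanh(\tau/2)}\ge1,
\label{contract}
\end{equation}
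which is the claim. Both inequalities are strict for $\tau>0$.

The second is that \emph{the warp factor dominates the two-forms},
\begin{equation}
u^2\le\frac\delta2,\qquad 0\le v\le\frac u2 .
\label{uv}
\end{equation}
To see this, apply the Cauchy-Schwarz inequality to the derivative of the series $\ell=\sum_{n\ge1}2\tau^2/(\tau^2+n^2\pi^2)$:
\begin{equation}
\ell'^2\le\ell\sum_{n\ge1}\frac{8n^4\pi^4}{(\tau^2+n^2\pi^2)^3}\le\frac43\,\ell .
\label{ell}
\end{equation}
It follows that $(u^2)'=\delta'\,[1-2\ell/(3\ell'^2)]\le\delta'/2$, and integration gives the first part of (\ref{uv}). The inequality $v\le u/2$ is equivalent to $3\sinh\tau\le\tau(2+\cosh\tau)$, which holds term by term in the Taylor series.

The third property combines the other two. Let $\xi$ be the unit bivector of any oriented two-plane, let $s=\sin\theta$ and $c=\cos\theta$ for any angle $\theta$, and put
\begin{equation}
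J_\theta(\xi)=s\,u\,(\xi_{12}+\xi_{34})+c\,v\,(\xi_{13}+\xi_{24}),\qquad \kappa=\frac1{1+s^2}.
\end{equation}
Then \emph{everywhere in the throat}
\begin{equation}
J_\theta(\xi)^2\le\delta\,\big(1-\kappa\,|\Pi_*\xi|^2\big).
\label{key}
\end{equation}
Suppose first that the plane lies in the directions $1,\dots,4$. The Pl\"ucker relation $\xi_{12}\xi_{34}-\xi_{13}\xi_{24}+\xi_{14}\xi_{23}=0$ gives
\begin{equation}
(\xi_{12}\pm\xi_{34})^2+(\xi_{13}\mp\xi_{24})^2+(\xi_{14}\pm\xi_{23})^2=1 .
\end{equation}
Writing $\zeta=\xi_{13}+\xi_{24}$, we have $(\xi_{12}+\xi_{34})^2\le1$ and $(\xi_{12}-\xi_{34})^2\le1-\zeta^2$. Their sum gives $\xi_{34}^2\le1-\zeta^2/2$. By (\ref{uv}) and Cauchy-Schwarz,
\begin{equation}
J_\theta^2\le\frac\delta2\Big(|s|+\frac{|c\zeta|}2\Big)^2
\le\delta\,\frac{2+c^2}4\Big(s^2+\frac{\zeta^2}2\Big)
\le\delta\kappa\,(s^2+1-\xi_{34}^2)=\delta\,(1-\kappa\xi_{34}^2).
\end{equation}
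Here we used $(2+c^2)(1+s^2)\le4$, which holds because the two factors add up to $4$. For a general plane, the projection $\xi'$ of $\xi$ on the directions $1,\dots,4$ is again a simple bivector, so $J_\theta^2\le\delta(|\xi'|^2-\kappa\xi_{34}^2)$ by scaling. On the other hand (\ref{contract}) gives
\begin{equation}
|\Pi_*\xi|^2\le\xi_{34}^2+\xi_{35}^2+\xi_{45}^2\le\xi_{34}^2+1-|\xi'|^2 .
\end{equation}
Since $\kappa\le1$, this proves (\ref{key}). The inequality is strict if $\tau>0$ and $\Pi_*\xi\ne0$.

\section{Dynamics of the probe fivebranes}

\subsection{World-volume action}

For a fivebrane with NS5 charge $m$ and D5 charge $n$, define $N>0$ and $\theta$ by
\begin{equation}
N\cos\theta=m,\qquad N\sin\theta=g_sn .
\end{equation}
Its tension is $N$ times the NS5 tension $T_5=(2\pi)^{-5}\alpha'^{-3}g_s^{-2}$. Its action is the $SL(2)$ image of the D5-brane action \cite{PS,BRKOR}. In Euclidean signature it reads
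\begin{equation}
S=NT_5\int\Big[\sqrt{\det(G+\cF)}+\frac{R^4}{h}\,d^4x\wedge\cF\Big],\qquad
d\cF=-\cos\theta\,g_sF_{(3)}-\sin\theta\,H_{(3)} .
\label{action}
\end{equation}
Positive $\cF$ represents anti-D3 charge. Because the flux is imaginary self-dual, the six-form potentials along $d^4x$ vanish in this gauge. The omitted Chern-Simons terms involve only internal potentials. They vanish for $x$-independent configurations and are otherwise imaginary, so (\ref{action}) is the real part of the action. For $(m,n)=(1,0)$ it is the action used by KPV, whose potential has also been recovered from supergravity \cite{ANNOV}.

We allow any finite number of compact fivebranes $(m_i,n_i)$, together with free D3 and anti-D3 branes. Over a point $x$ of four-dimensional space, the $i$-th fivebrane is an oriented surface $\Sigma_i(x)$ in the throat, with tangent bivector $\xi$. The surfaces may have any genus, may appear, split and merge as $x$ varies, and may meet at junctions that conserve the charges. We assume that the world-volumes are piecewise smooth and transverse to the slices of constant $x$ almost everywhere. Sharp domain walls are limits of such configurations.

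Write $\cF|_\Sigma=R^2f\,dA$. Let $\nu_\mu$ be the normal displacement of $\Sigma$ per unit $x^\mu$, and let $\nu^2=\sum_\mu|\nu_\mu|^2$. In the basis made of an orthonormal frame of $\Sigma$ and the vectors $\partial_\mu+\nu_\mu$,
\begin{equation}
\frac{G+\cF}{R^2}=\begin{pmatrix}h^{1/2}+f\epsilon&E\\-E^T&G_4+\cF_4\end{pmatrix},\qquad
(G_4)_{\mu\mu'}=h^{-1/2}\delta_{\mu\mu'}+h^{1/2}\nu_\mu\cdot\nu_{\mu'},
\label{block}
\end{equation}
where $E$ and $\cF_4$ are the other components of $\cF$. The upper block has determinant $h+f^2$. Its Schur complement has symmetric part $G_4+h^{1/2}E^TE/(h+f^2)\ge G_4$. Adding an antisymmetric matrix to a positive one cannot lower the determinant. Hence the determinant of (\ref{block}) is at least $(h+f^2)\det G_4\ge(h+f^2)h^{-2}(1+h\nu^2)$. We obtain
\begin{eqnarray}
&&S=T_*\int d^4x\,\cL,\qquad T_*=T_5R^6=\frac{b^3g_sM^3}{(2\pi)^5},\nn\\
&&\cL\ge\sum_iN_i\int_{\Sigma_i}\frac{dA}h\Big[\sqrt{h+f^2}\sqrt{1+h\nu^2}+f\Big]+\cL_3 ,
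\label{L}
\end{eqnarray}
where $\cL_3$ belongs to the free threebranes. Equality holds for configurations with four-dimensional Poincar\'e symmetry, which we call static. For them $\cL$ is the energy density.

In these units the original $p$ antibranes have charge
\begin{equation}
P=\frac{4\pi^2p}{bM},
\end{equation}
and energy $2P$ when they sit unexpanded at the tip. A free anti-D3 brane contributes at least twice its charge to $\cL_3$, and a free D3-brane contributes at least zero. So if $q_3$ is their net anti-D3 charge,
\begin{equation}
\cL_3\ge\lambda q_3\qquad\mbox{for all }0\le\lambda\le2 .
\label{free}
\end{equation}

Finally, we integrate the Bianchi identity in (\ref{action}) over the three-chains $\Gamma_i$ that the fivebranes have swept since the unexpanded state. With (\ref{flux}) this gives, at each $x$,
\begin{equation}
q_3+\sum_iN_i\int_{\Sigma_i}\big(f+J_{\theta_i}(\xi)\big)dA=Q,\qquad
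Q\equiv P-\frac2b\cV,\qquad \cV\equiv\sum_im_i\int_{\Gamma_i}\Pi^*\omega_3 .
\label{charge}
\end{equation}
We trade the swept volume $\cV$ for a real number $\psi$, and define
\begin{equation}
\cV=2\pi(\psi-\sin\psi\cos\psi),\qquad \cA=\frac{d\cV}{d\psi}=4\pi\sin^2\psi .
\end{equation}
For a round NS5-brane at the tip, $\psi$ is its polar angle and $\cA$ its area.

\subsection{A lower bound on the action}

We now show that \emph{every configuration satisfies}
\begin{equation}
\boxed{\;\cL\ \ge\ \lambda Q+\sqrt{|\partial\cV|^2+\lambda(2-\lambda)\,\cA^2}\qquad\mbox{for all }0\le\lambda\le2,\;}
\label{master}
\end{equation}
where $\partial$ is the four-dimensional gradient. Put $w^2=\lambda(2-\lambda)$.

The first step removes the world-volume flux. By Cauchy-Schwarz,
\begin{eqnarray}
\sqrt{h+f^2}\sqrt{1+h\nu^2}&\ge&f(\lambda h-1)+\sqrt h\,\sqrt{1+h\nu^2-(\lambda h-1)^2}\nn\\
&=&f(\lambda h-1)+h\sqrt{\nu^2+w^2+\lambda^2\delta}.
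\label{step1}
\end{eqnarray}
Inserting this in (\ref{L}) and using (\ref{free}) and (\ref{charge}), we find
\begin{equation}
\cL\ge\lambda Q+\sum_iN_i\int_{\Sigma_i}\Big[\sqrt{\nu^2+w^2+\lambda^2\delta}-\lambda J_{\theta_i}(\xi)\Big]dA .
\label{step2}
\end{equation}

The second step projects onto the tip. Cauchy-Schwarz and (\ref{key}) give
\begin{eqnarray}
\sqrt{\nu^2+w^2+\lambda^2\delta}&\ge&\sqrt{\nu^2+w^2}\,\sqrt\kappa\,|\Pi_*\xi|+\lambda\sqrt\delta\,\sqrt{1-\kappa|\Pi_*\xi|^2}\nn\\
&\ge&\sqrt{\nu^2+w^2}\,\sqrt\kappa\,|\Pi_*\xi|+\lambda J_\theta(\xi).
\end{eqnarray}
Moreover $N^2\kappa\ge N^2(1-s^2)=m^2$, with equality only for $n=0$. By the triangle inequality for the vectors $(\nu,w)$,
\begin{equation}
\cL\ge\lambda Q+\sqrt{I_1^2+w^2I_0^2},\qquad I_j=\sum_i|m_i|\int_{\Sigma_i}\nu^j\,|\Pi_*\xi|\,dA .
\label{step3}
\end{equation}
Now $\partial_\mu\cV=\sum_im_i\int\omega_3(\Pi_*\nu_\mu\wedge\Pi_*\xi)\,dA$, and $\Pi$ does not increase lengths. Therefore $I_1\ge|\partial\cV|$.

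The last step is to prove $I_0\ge\cA$. We use the isoperimetric theorem on $S^3$: among regions of given volume, the geodesic balls and only they have the least boundary area \cite{BZ}. Regard $\cA$ as a function of $\cV$. It is even, has period $2\pi^2$ and vanishes at zero. On $[0,\pi^2]$ it is increasing and strictly concave, since $d\cA/d\cV=2\cot\psi$. It is thus an increasing concave function of the distance from $\cV$ to $2\pi^2\mathbb Z$, which implies
\begin{equation}
\cA(\cV_1+\cV_2)\le\cA(\cV_1)+\cA(\cV_2),
\label{subadd}
\end{equation}
with equality only if one term on the right vanishes. The projected NS5 charge $\sum_im_i\Pi(\Sigma_i)$ is a two-cycle in $S^3$ with integer multiplicities. It is therefore the jump locus of an integer-valued function $\chi$, with $\int\chi\,\omega_3=\cV$. Its area, counted with multiplicity, is at most $I_0$ and equals the sum of the boundary areas of the regions $\{\chi\ge j\}$. The volumes $\cV_j$ of those regions that have a boundary add up to $\cV$ modulo $2\pi^2$. Hence $I_0\ge\sum_j\cA(\cV_j)\ge\cA(\cV)$, and (\ref{master}) is proved.

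\subsection{Static solutions}

Drop the gradient in (\ref{master}) and maximize over $\lambda$. The maximum lies at $\lambda=1+Q/\sqrt{Q^2+\cA^2}$, and gives
\begin{equation}
\cL\ \ge\ U(\psi)\equiv Q+\sqrt{Q^2+\cA^2}\ \ge\ 0 .
\label{static}
\end{equation}
This $U$ is the KPV potential, and it is attained by one round NS5-brane at the tip with uniform $f$. Thus \emph{the KPV potential is the exact minimum of the energy over all configurations with a given $\psi$}.

We recall its shape. On $(0,\pi)$ the derivative $U'$ has the sign of $2\pi b\sin2\psi-U$, which is negative for $\psi\ge\pi/2$. For $\psi<\pi/2$, squaring shows that it is positive exactly when $P<\hat P(\psi)$, where
\begin{equation}
\hat P=\frac{2\cV}b+\pi b\sin2\psi-\frac{2\pi\sin^3\psi}{b\cos\psi},\qquad
\hat P'=2\pi b\cos2\psi\,\Big(1+\frac{\tan^2\psi}{b^2}\Big).
\label{Phat}
\end{equation}
The maximum of $\hat P$ is at $\psi=\pi/4$. This reproduces the known condition for metastability \cite{KPV,FLW},
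\begin{equation}
\frac pM<\frac{\pi-3+b^2}{4\pi}\simeq0.0805 ,
\label{crit}
\end{equation}
which we assume whenever we speak of the KPV state. Then $U$ has one local minimum $\psi_f<\pi/4$ and one local maximum $\psi_b>\pi/4$ in $(0,\pi)$. It returns to the value $U_f=U(\psi_f)=2\pi b\sin2\psi_f$ at a unique point $\psi_e\in(\psi_b,\pi)$. For $\psi\le0$ we have $U\ge2Q\ge2P>U_f$.

It follows that \emph{every static configuration with $\psi<\psi_e$ has energy at least $U_f$, and equality holds only for the KPV state and its rotations}. Indeed, equality requires $\psi=\psi_f$, where the optimal $\lambda$ lies strictly between $0$ and $2$. Equality in (\ref{free}) then excludes free threebranes. The integrand of (\ref{step2}) is strictly positive, since $w>0$ and $J_\theta^2\le\delta$. Equality in the second step therefore forces $\Pi_*\xi\neq0$, $n_i=0$ and $\tau=0$. Equality in the last step leaves one round sphere with multiplicity one, and equality in (\ref{step1}) makes $f$ constant.

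Since $\psi$ changes continuously, any path of static configurations from the KPV state to a state of lower energy passes through $\psi_b$. So \emph{the lowest barrier over all fivebrane channels is exactly $U(\psi_b)-U_f$}.

\subsection{Absence of the D5-brane vacuum}

If only D5-branes are involved, then $m_i=0$, $Q=P$ and $|J_\theta|\le u\le\sqrt{\delta/2}$. Taking $\lambda=2$ in (\ref{step2}) gives
\begin{equation}
\cL\ \ge\ 2P+(2-\sqrt2)\,g_s\sum_i|n_i|\int_{\Sigma_i}\sqrt{1-h}\;dA\ \ge\ 2P .
\label{D5}
\end{equation}
This holds at each $x$, for all $p$, $M$ and $g_s$, and it uses only the ordinary D-brane action. No D5-brane configuration in the throat has less energy than the unexpanded antibranes. There is therefore no state into which a D5-brane bubble could lead.

For the sphere $g^3=g^4=g^5=0$ considered in \cite{WX} we can also exclude a minimum of higher energy. Its area is $a=2\pi\rho\tanh(\tau/2)$. With $\beta=ua$ and $q=P-g_s\beta$, its exact potential is
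\begin{equation}
V_{\rm D5}(\tau)=\frac{q+\sqrt{q^2+g_s^2ha^2}}{h}
=\max_{0\le\lambda\le2/h}\big[\lambda q+g_sa\,\omega\big],\qquad \omega=\sqrt{2\lambda-\lambda^2h}.
\end{equation}
For $\tau>0$ the maximizing $\lambda$ is interior, and at that value
\begin{equation}
\frac{V_{\rm D5}'}{g_s}=a'\omega+\frac{a\lambda^2\delta'}{2\omega}-\lambda\beta'\ \ge\ \lambda\Big(\sqrt{2aa'\delta'}-\beta'\Big).
\end{equation}
Using $a'/a=2/(3\ell')+1/\sinh\tau$ and $\beta'/\beta=\ell'/\ell+1/\sinh\tau$, we find
\begin{equation}
2aa'\delta'-\beta'^2=\frac{4\pi^2}{b^2}\tanh^2\frac\tau2\;\Big[\frac83\,\ell-\Big(\ell'-\frac\ell{\sinh\tau}\Big)^2\Big].
\end{equation}
Integrating (\ref{ell}) gives $\ell\le\tau^2/3$. So the positive numbers $\ell'$ and $\ell/\sinh\tau$ both have squares at most $4\ell/3$, and the bracket is at least $4\ell/3$. Hence \emph{$V_{\rm D5}$ is strictly increasing along the whole throat}. The same holds for the opposite orientation, which reverses the sign of $\beta$.

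When $p$ is small, the fivebrane picture should be replaced by the non-Abelian action \cite{Myers}. We keep all six scalars. Near a point of the tip, let $\Phi_{1,2,3}$ be coordinates along $S^3$ and $\Phi_{4,5,6}$ the normal coordinates paired with them by the complex structure, so that $\sum_i\Phi_{i+3}^2=\tau^2/4$. With $\mu=2/(3b)$, the leading terms of (\ref{metric}) and (\ref{flux}) are
\begin{equation}
\delta=2\mu^2\sum_i\Phi_{i+3}^2,\qquad
B\equiv u(e^{12}+e^{34})=\frac\mu2\,\epsilon_{ijk}\Phi_{i+3}\,(d\Phi_j\wedge d\Phi_k+d\Phi_{j+3}\wedge d\Phi_{k+3}).
\end{equation}
Promote the coordinates to Hermitian $p\times p$ matrices, and set $\Theta_{ab}=-i\eta[\Phi_a,\Phi_b]$ with $\eta=R^2/(2\pi\alpha')$. For antibranes the Born-Infeld and Chern-Simons terms add. In units of the threebrane tension the potential is
\begin{equation}
\Tr\Big[2+2\delta+\sum_{a<b}\Big(\frac12\Theta_{ab}^2-2B_{ab}\Theta_{ab}\Big)\Big]=2p+\frac{16\mu^4}{\eta^2}\,V ,
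\end{equation}
where we have put $\Phi_i=2\mu X_i/\eta$ and $\Phi_{i+3}=2\mu Y_i/\eta$. The omitted terms are of higher order in $1/(g_sM)$ at fixed $X$ and $Y$. Explicitly,
\begin{eqnarray}
&&V=\Tr\Big[Y^2-Y\cdot(A+C)+\frac12(A^2+C^2)\Big]+\frac W2,\qquad W=\sum_{i,j}\Tr Z_{ij}^2,\nn\\
&&A_i=-\frac i2\epsilon_{ijk}[X_j,X_k],\qquad C_i=-\frac i2\epsilon_{ijk}[Y_j,Y_k],\qquad Z_{ij}=-i[X_i,Y_j].
\end{eqnarray}
The Jacobi identity and cyclicity of the trace give
\begin{equation}
\Tr\,A\cdot C=\sum_{j<k}\Tr\,(Z_{jj}Z_{kk}-Z_{jk}Z_{kj})\le W .
\end{equation}
Now rescale $X\to e^{z/2}X$ and $Y\to e^zY$. At $z=0$,
\begin{eqnarray}
\frac{dV}{dz}&=&\Tr\big[2Y^2-2Y\cdot A-3Y\cdot C+A^2+2C^2\big]+\frac32W\nn\\
&=&\Tr\Big[\Big(A+\frac C2-Y\Big)^2+(C-Y)^2+\frac34C^2\Big]+\Big(\frac32W-\Tr\,A\cdot C\Big).
\end{eqnarray}
Every term in the last line is non-negative, and their sum vanishes only if $C=Y=A=0$. Therefore, for every $p$, \emph{the only stationary points of $V$ are commuting matrices on the tip}. Following the rescaling to $z\to-\infty$ also shows that $V\ge0$. The NS5-brane is not visible in $V$, since it is driven by the R-R flux along $S^3$, which enters in the S-dual frame \cite{KPV}.

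\subsection{Physical explanation}

A D5-brane can lower its anti-D3 charge only by enclosing NS-NS flux, and to do so it must leave the tip. It then pays for its own tension and for lifting the antibranes against the warping. The least combined cost per unit area is proportional to $\sqrt\delta$, while the gain is at most $u$ in the same units. By (\ref{uv}) the gain never exceeds $1/\sqrt2$ of the cost. An NS5-brane is different because $F_{(3)}$ contains the topological term $\Pi^*\omega_3$, which can be enclosed without leaving the tip. Once the other terms have been paid for, what remains is the problem of enclosing a given volume with the least area.

We can also see where the minimum of \cite{WX} comes from. On the fuzzy sphere $X=0$, $Y_i=yL_i$, with $L_i$ the $SU(2)$ generators, we have $V=(y^2-y^3+y^4/2)\,\Tr L^2$, which is monotonic for $y>0$. Ref.~\cite{WX} adds the quartic term of the warp factor, of relative size $p^2/(g_sM)^2$, and obtains a minimum when this ratio is of order one. The sphere is then as large as the tip, so the neglected terms are as important as the one retained. They are summed in $V_{\rm D5}$, which has no minimum at $\tau>0$.

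\section{Vacuum Tunnelling}

We use the standard WKB description \cite{Coleman}, without gravity. Let $T_*\cE(t)$ be the potential energy of a time slice, including spatial gradients, measured from the KPV state. An escape path is a Euclidean history which tends to the KPV state at $t=-\infty$ and at spatial infinity, stays in the region $\cE\ge0$, and ends on the boundary of the region $\cE<0$. The decay rate is proportional to $e^{-S_b}$, where $S_b/2$ is the least subtracted action of such a path.

We first bring (\ref{master}) into a convenient form. On $[\psi_f,\psi_e]$ we have $2Q\le2Q(\psi_f)<U_f$. We may therefore define
\begin{equation}
\Delta=\sqrt{U_f(U_f-2Q)},\qquad \gamma=\sqrt{\cA^2-\Delta^2},\qquad \sigma=\int_{\psi_f}^{\psi_e}\gamma\,d\psi ,
\label{sigma}
\end{equation}
where $\gamma$ is real because $U\ge U_f$ on this interval. Choose $\lambda=U_f/(U_f-Q)$, which lies in $(0,2)$. Then $w=\Delta/(U_f-Q)$ and $\lambda Q+w\Delta=U_f$, so that
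\begin{equation}
\cL\ge\lambda Q+\sqrt{\gamma^2+\Delta^2}\,\sqrt{|\partial\psi|^2+w^2}\ge U_f+\gamma\,|\partial\psi| .
\end{equation}
By (\ref{static}) we also have $\cL\ge U_f$ for $\psi\le\psi_f$, and $\cL\ge0$ for $\psi\ge\psi_e$. Let $\varphi=\sigma^{-1}\int_{\psi_f}^\psi\gamma\,d\psi'$, extended by $0$ for $\psi\le\psi_f$ and by $1$ for $\psi\ge\psi_e$. The three cases combine into
\begin{equation}
\cL-U_f\ \ge\ \sigma|\partial\varphi|-U_f\,{\bf 1}_{\{\varphi=1\}} .
\label{wall}
\end{equation}

For $0<z\le1$, let $\frac{4\pi}3r_z(t)^3$ be the spatial volume of the set $\{\varphi\ge z\}$ at time $t$. These sets need not be round or connected. Put $r=r_1$, so that $r_z\ge r$. We apply (\ref{wall}) to a time slice held fixed in time. The coarea formula and the isoperimetric inequality in $\mathbb R^3$ give
\begin{equation}
\cE\ge4\pi\sigma r^2\Big(1-\frac r{r_*}\Big),\qquad r_*=\frac{3\sigma}{U_f}.
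\label{sphaleron}
\end{equation}
Velocities and electric fields only raise the Born-Infeld Hamiltonian. So a localized disturbance with $r=0$ and energy below $16\pi T_*\sigma^3/(3U_f^2)$, the maximum of this bound, cannot start a classical decay.

By (\ref{sphaleron}), an escape path reaches $r\ge r_*$ at some first time $t_*$. The later part of the path has non-negative action. Indeed, the Schur complement argument below (\ref{block}), applied to the time direction alone, shows that the subtracted Euclidean Lagrangian is at least $T_*\cE\ge0$.

For $t<t_*$ we write $\int|\partial\varphi|\,d^4x$ as the integral over $z$ of the three-volumes of the hypersurfaces $\varphi=z$. A time slice of such a hypersurface has area at least $4\pi r_z^2$, and the integral of its normal velocity is $4\pi r_z^2\dot r_z$. Its three-volume is therefore at least $\int4\pi r_z^2\sqrt{dt^2+dr_z^2}$. Let $\bar r_z=\min(r_z,r_*)$, which is at least $r$ for $t<t_*$. Then (\ref{wall}) gives
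\begin{eqnarray}
\int_{t<t_*}(\cL-U_f)\,d^4x&\ge&\int_0^1dz\int4\pi\sigma\bar r_z^2\Big[\sqrt{dt^2+d\bar r_z^2}-\frac{\bar r_z}{r_*}dt\Big]\nn\\
&\ge&\int_0^1dz\int4\pi\sigma\bar r_z^2\sqrt{1-\frac{\bar r_z^2}{r_*^2}}\;|d\bar r_z|\ \ge\ \frac{\pi^2}4\sigma r_*^3 .
\end{eqnarray}
The second inequality is Cauchy-Schwarz. The third holds because each $\bar r_z$ runs from $0$ to $r_*$. We conclude that, \emph{for all fivebrane channels in the throat and all $p/M$ in the range (\ref{crit})},
\begin{equation}
\boxed{\;S_b\ \ge\ \frac{27\pi^2T_*\sigma^4}{2U_f^3}=\Big(\frac\sigma{2\pi^2}\Big)^4\Big(\frac{2P}{U_f}\Big)^3S_0,\qquad
S_0=\frac{27b^6}{2048\pi}\frac{g_sM^6}{p^3}.\;}
\label{bounce}
\end{equation}

As $p/M\to0$, Eq.~(\ref{Phat}) gives $\psi_f\simeq P/(2\pi b)$ and hence $U_f/2P\to1$. At $P=0$ the potential is positive on $(0,\pi)$, so $\psi_e\to\pi$. Also $\Delta\to0$, and thus $\sigma\to\int_0^\pi\cA\,d\psi=2\pi^2$. The bound is then asymptotic to $S_0$, which is the action of the thin-wall NS5-brane bubble of \cite{KPV} with the coefficient computed in Eq.~(4.18) of \cite{FL}. So (\ref{bounce}) is sharp in this limit, and no channel has a smaller exponent than that bubble at leading order.

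\section{Summary and Discussions}

We have shown that the action of an arbitrary collection of probe fivebranes in the KS throat is bounded below in terms of the single variable $\psi$. The D5-brane vacuum does not exist, the KPV state and its barrier are optimal among all fivebrane configurations, and the decay exponent obeys (\ref{bounce}). In the regime $g_s\sim p/M\ll1$ of \cite{WX}, the exponent is of order $M^5/p^2$. This exceeds the proposed $Mp^2$ by a factor of order $(M/p)^4$.

For dS model building, there is no additional vacuum supported by a D5-brane. There is also a limit on how far expansion can reduce the uplift. By (\ref{Phat}), the ratio $2P/U_f$ is the average of $1+b^{-2}\tan^2\psi$ over $[0,\psi_f]$ with weight $\cos2\psi$. This average increases with $\psi_f$ up to $\pi/4$. Hence every static configuration with $\psi<\psi_e$ has
\begin{equation}
\frac{\cL}{2P}\ge\frac{b^2}{\pi-3+b^2}\simeq0.86 .
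\end{equation}

In a compact model the R-R flux can still decay, through a D5-brane wall on the whole $B$-cycle \cite{GTV}. This wall leaves the throat, so it is not covered by (\ref{D5}) or (\ref{bounce}). We can, however, bound its tension. The form
\begin{equation}
\tfrac14\sinh^2\tfrac\tau2\;d\tau\wedge(g^1\wedge g^2+g^3\wedge g^4)=e^6\wedge\big(e^{12}+\tanh^2\tfrac\tau2\;e^{34}\big)
\end{equation}
is at most one on unit three-planes. The closed form $g^1\wedge g^2+g^3\wedge g^4$ integrates to $8\pi$ over each constant-$\tau$ section of the cycle. The warp factor cancels in the tension, so for a throat ending at $\tau_c$ the tension is at least $\pi g_s(\sinh\tau_c-\tau_c)\,T_*$. If the throat contains $K$ units of NS-NS flux, then $2\pi K=g_sM\,\ell(\tau_c)\tanh(\tau_c/2)\le g_sM\tau_c$. For a long throat, the thin-wall formula with energy difference $2P$ then gives an exponent of at least about $(g_s/4\pi)^4e^{8\pi K/g_sM}S_0$. This last figure is only an estimate, since it neglects gravity and the change in the bulk vacuum energy.

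Our results are statements about the leading-order probe action. Those involving NS5 charge rely, as does \cite{KPV}, on the duality-covariant form of that action. Non-Abelian fields on coincident fivebranes are not included. Neither are $\alpha'$ corrections, which matter at moderate $g_sM$ \cite{HSV}, or backreaction. In particular, we do not address the brane-brane repulsion proposed in \cite{BGKM2}, or the limit $g_sM^2>93\,p$ found numerically for smeared backreacted antibranes \cite{Lust}. For $p/M$ in the range (\ref{crit}), any classical instability of the KPV state in the throat must come from effects beyond the action (\ref{action}).

\end{document}
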